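\documentclass[12pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{\mathrm{cdim}}
\newcommand{\laspan}{\mathrm{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the $2n-3$ bound on the cut dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cut dimension of a weighted undirected graph is the rank of the characteristic vectors of its minimum cuts. Lee, Li, Santha, and Zhang proved that its largest value on $n\ge2$ vertices is exactly $2n-3$. We give short, self-contained proofs of both directions. For the upper bound, we observe that a basis chosen greedily in order of shore size is already laminar. For the lower bound, we show that the sum of two Hamiltonian cycles is extremal. We also give a short proof of their lower bound of $2n-2$ on the deterministic linear query complexity of minimum cut for $n=3k+1$.
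\end{abstract}

\section{Introduction}

Let $G=(V,w)$ be an undirected graph with $n$ vertices and nonnegative weights, and let $E$ be its set of edges of positive weight. Each minimum cut of $G$ has a characteristic vector in $\{0,1\}^E$. The dimension of the real span of these vectors is the \emph{cut dimension} $\cd(G)$. There can be $\binom n2$ minimum cuts, and there can be $\binom n2$ edges, so neither count gives a linear bound on $\cd(G)$.

This quantity is due to Graur, Pollner, Ramaswamy, and Weinberg \cite{GPRW20}. They proved that a deterministic algorithm for minimum cut needs at least $\cd(G)$ cut queries, and they found graphs with cut dimension about $3n/2$. Lee, Li, Santha, and Zhang \cite{LLSZ21} then determined the extremal value.

\begin{theorem}[Main Upper Bound \cite{LLSZ21}]\label{thm:upper}
If $G$ is a weighted undirected graph with $n\ge2$ vertices, then $\cd(G)\le 2n-3$.
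\end{theorem}

\begin{theorem}[Main Lower Bound \cite{LLSZ21}]\label{thm:lower}
For each $n\ge2$, some weighted undirected graph with $n$ vertices has cut dimension $2n-3$.
\end{theorem}

The same paper treats \emph{linear queries}, which may ask for any linear combination of the weights. In this model it exceeds the cut dimension bound by one, using a relaxation called the $\ell_1$-approximate cut dimension.

\begin{theorem}[\cite{LLSZ21}]\label{thm:query}
Let $n\ge2$. A deterministic algorithm that computes the minimum cut weight of every weighted $n$-vertex graph makes at least $2n-3$ linear queries on some input. If $n=3k+1$, it makes at least $2n-2$ on some input.
\end{theorem}

The purpose of this note is to give simpler proofs of these three theorems. The proofs use only elementary linear algebra, and none of the cited results is needed in them.

\subsection{Techniques}

\paragraph{Upper bound.}
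A laminar family is small, so it suffices to span the minimum cuts by a laminar family of shores. This strategy is classical. It goes back to Cornu\'ejols, Fonlupt, and Naddef \cite{CFN85}, and it underlies the bound of $2n-3$ on the support of a vertex of the subtour polytope \cite{BP90}. It is also used in network design \cite{Jain01} and in the study of cut dominants \cite{CFP16,CK22}.

The work lies in producing the laminar family. The first proof in \cite{LLSZ21} follows Jain \cite{Jain01}. It fixes a maximal cross-free family and takes a cut outside its span that overlaps the fewest members. A separate case analysis then shows that uncrossing lowers this number. The second proof in \cite{LLSZ21} is an induction. It needs a rank computation for contracted graphs, and the theorem that a graph is a cycle if it has non-star minimum cuts and all of them are crossed.

We instead list the shores by size and take the greedy basis. Two overlapping shores $X,Y$ satisfy a well-known linear relation with $X\setminus Y$ and $Y\setminus X$ \cite{DKL76}. Both differences are smaller than the larger of $X$ and $Y$. So whichever of $X,Y$ is listed later depends on earlier shores, and the greedy basis skips it. No overlaps are counted, and the basis is never modified.

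Two earlier arguments are close in spirit. Comparing two sets with their differences is the standard way to show that the extreme sets of a graph are laminar (see \cite{Nag10}). DeVos, Rogers, and Wesolek \cite{DRW26} obtain Gomory--Hu trees from minimum weight cut bases over $\mathbb F_2$, which they uncross explicitly. We have not seen the ordering by size used to prove Theorem~\ref{thm:upper}.

\paragraph{Lower bound.}
One proof in \cite{LLSZ21} starts from a complete weighted graph of Chandran and Ram \cite{CR04} and proves linear independence by induction on a tree representation. The other builds the graph recursively and tracks the rank through a merge operation. We add two Hamiltonian cycles, so the minimum cut weight is evident. Independence is then read off from the triangles $\{i-1,i,i+1\}$.

The idea of adding cycles comes from phylogenetics. Up to scaling, the explicit weights in \cite{LLSZ21} are the average of all the tours compatible with a binary tree, as computed by Semple and Steel \cite{SS04}. For a caterpillar these are the pyramidal tours, and we find that two of them suffice. Our triangle test is the usual three-point formula for a pendant edge of a tree metric.

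\paragraph{Query bounds.}
We keep the adversary of \cite{GPRW20,LLSZ21}, and we keep the graph of \cite{LLSZ21}, which is made of copies of $K_4$. Looking at one largest coordinate of a kernel vector replaces the linear programming duality, Gaussian elimination, and diagonal dominance used there.

\subsection{Open Problems}

The deterministic query complexity of weighted minimum cut remains open. Lee \cite{Lee26} recently gave an algorithm making $\tilde O(n^{3/2})$ cut queries. He also showed that every graph has a certificate of $O(n\log^2 n)$ cut queries, which limits all arguments that fix a single input, including the one here. A smaller question is whether the bound $2n-2$ holds for all $n\ge4$. As in \cite{LLSZ21}, we prove it only for $n=3k+1$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove Theorems~\ref{thm:upper} and~\ref{thm:lower}. Section~\ref{sec:query}, on which they do not depend, proves Theorem~\ref{thm:query}.

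\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. In a weighted graph $G=(V,w)$, every unordered pair of vertices has a weight $w(e)\ge0$, and the edge set is $E=\{e:w(e)>0\}$. For $z\in\R^E$ and $S\subseteq E$, put $z(S)=\sum_{e\in S}z(e)$.

For $\emptyset\ne X\subsetneq V$, the \emph{cut} $\Delta(X)$ consists of the edges with exactly one end in $X$, and $X$ is a \emph{shore} of this cut. We denote the characteristic vector of $\Delta(X)$ by $\chi(X)\in\{0,1\}^E$. Let $\lambda$ be the least weight of a cut, and call $X$ \emph{tight} if $w(\Delta(X))=\lambda$. Thus
\[
\cd(G)=\dim\laspan\{\chi(X): X\text{ is tight}\}.
\]

Sets $X$ and $Y$ \emph{overlap} if $X\cap Y$, $X\setminus Y$, and $Y\setminus X$ are all nonempty. A family is \emph{laminar} if no two of its members overlap.

\section{The upper bound of $2n-3$}\label{sec:upper}

We recall two standard facts, with their proofs, and then choose the basis.

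\subsection{Two standard facts}

\begin{lemma}\label{lem:count}
A laminar family of nonempty subsets of a set $U$ of size $N\ge1$ has at most $2N-1$ members.
\end{lemma}

\begin{proof}
Add $U$ and all singletons, which keeps the family laminar. Under inclusion it is now a rooted tree whose leaves are the $N$ singletons. Every other member is the union of its children, so it has at least two of them. Hence there are at most $N-1$ other members.
\end{proof}

\begin{lemma}\label{lem:diff}
If tight sets $X$ and $Y$ overlap, then $X\setminus Y$ and $Y\setminus X$ are tight, and
\[
\chi(X)+\chi(Y)=\chi(X\setminus Y)+\chi(Y\setminus X).
\]
\end{lemma}

\begin{proof}
Let $F$ be the set of edges between $X\cap Y$ and $V\setminus(X\cup Y)$, and let $\mathbf 1_F$ be its characteristic vector. Then
\[
\chi(X)+\chi(Y)=\chi(X\setminus Y)+\chi(Y\setminus X)+2\cdot\mathbf 1_F ,
\]
since on each edge both sides count how many of the two sets $X,Y$ separate its ends. Taking the inner product with $w$ gives
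\[
2\lambda=w(\Delta(X\setminus Y))+w(\Delta(Y\setminus X))+2w(F).
\]
The two cuts on the right each weigh at least $\lambda$. So both weigh exactly $\lambda$, and $w(F)=0$. Edges have positive weight, so $F=\emptyset$.
\end{proof}

\subsection{The greedy basis is laminar}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a vertex $r$. Every cut has a shore that avoids $r$. List the tight sets avoiding $r$ as $X_1,X_2,\dots$ in nondecreasing order of size, and \emph{keep} $X_j$ if $\chi(X_j)\notin\laspan\{\chi(X_i):i<j\}$. The vectors of the kept sets form a basis of the span of all minimum cuts, so exactly $\cd(G)$ sets are kept.

Suppose that $X_i$ and $X_j$ overlap, where $i<j$. By Lemma~\ref{lem:diff},
\[
\chi(X_j)=\chi(X_j\setminus X_i)+\chi(X_i\setminus X_j)-\chi(X_i),
\]
and both differences are tight. They avoid $r$, and they have fewer than $|X_j|$ elements because $|X_i|\le|X_j|$. All three sets on the right therefore precede $X_j$, and $X_j$ is not kept.

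Thus the kept sets form a laminar family of nonempty subsets of $V\setminus\{r\}$. By Lemma~\ref{lem:count} there are at most $2(n-1)-1=2n-3$ of them.
\end{proof}

\section{Two cycles with cut dimension $2n-3$}\label{sec:lower}

For $n\ge3$, consider the following two Hamiltonian cycles on $[n]$:
\[
C=(1,2,3,\dots,n),\qquad C'=(1,3,5,\dots,6,4,2).
\]
The cycle $C'$ goes up through the odd numbers and returns down through the even numbers. Let $G_n=([n],w)$, where $w(e)\in\{0,1,2\}$ is the number of these two cycles that contain $e$. We use the $2n-3$ shores
\begin{equation}\label{eq:shores}
\{i\}\quad(2\le i\le n-1)\qquad\text{and}\qquad[k]\quad(1\le k\le n-1).
\end{equation}

\begin{lemma}\label{lem:tight}
The sets in \eqref{eq:shores} are tight in $G_n$.
\end{lemma}

\begin{proof}
A cut contains at least two edges of any Hamiltonian cycle, and exactly two if its shore is an arc of consecutive vertices of that cycle. So every cut of $G_n$ weighs at least $4$. Each set in \eqref{eq:shores} is an arc of both $C$ and $C'$, so its cut weighs exactly $4$.
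\end{proof}

\begin{lemma}\label{lem:indep}
The cut vectors of the sets in \eqref{eq:shores} are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=2}^{n-1}a_i\chi(\{i\})+\sum_{k=1}^{n-1}b_k\chi([k])=\mathbf 0$. Fix $2\le i\le n-1$. The pairs $\{i-1,i\}$ and $\{i,i+1\}$ are edges of $C$, and $\{i-1,i+1\}$ is an edge of $C'$. So we can define a linear function on $\R^E$ by
\[
T_i(x)=x(\{i-1,i\})+x(\{i,i+1\})-x(\{i-1,i+1\}).
\]
The value $T_i(\chi(X))$ is $2$ if $X$ separates $i$ from both $i-1$ and $i+1$, and is $0$ otherwise. The only set in \eqref{eq:shores} that separates them in this way is $\{i\}$. Applying $T_i$ to the relation thus gives $a_i=0$.

Now only the terms $b_k\chi([k])$ remain. The edge $\{k,k+1\}$ lies in $\Delta([\ell])$ only for $\ell=k$, so this coordinate gives $b_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $n=2$, take a single edge. For $n\ge3$, Lemmas~\ref{lem:tight} and~\ref{lem:indep} give $\cd(G_n)\ge2n-3$, and Theorem~\ref{thm:upper} gives equality.
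\end{proof}

\section{Linear query complexity of minimum cut}\label{sec:query}

A linear query is a vector $x\in\R^{\binom n2}$, and its answer is $\langle x,w\rangle$. Throughout this section we extend vectors in $\R^E$ by zero on the other pairs. The first lemma is the adversary argument of \cite{GPRW20,LLSZ21}.

\begin{lemma}\label{lem:adv}
Run a correct deterministic algorithm on $G=(V,w)$. Suppose that $z\in\R^E$ is orthogonal to all the queries made, and that $|z(e)|\le w(e)$ for all $e\in E$. Then
\begin{equation}\label{eq:slack}
|z(S)|\le w(S)-\lambda\qquad\text{for every cut $S$ of $G$.}
\end{equation}
\end{lemma}

\begin{proof}
The weights $w+z$ and $w-z$ are nonnegative and give the same answers as $w$. The algorithm outputs $\lambda$ on both, so $w(S)\pm z(S)\ge\lambda$.
\end{proof}

For $k\ge1$, let $H_k$ consist of $k$ copies of $K_4$, with unit weights, that share one vertex and are otherwise disjoint. It has $n=3k+1$ vertices and $6k=2n-2$ edges. Every cut of a copy is a cut of $H_k$: use the shore that avoids the shared vertex. Conversely, every cut of $H_k$ contains a cut of some copy. Hence $\lambda=3$.

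\begin{lemma}\label{lem:K4}
In $H_k$, no $z\in\R^E$ with $\|z\|_\infty=1$ satisfies \eqref{eq:slack}.
\end{lemma}

\begin{proof}
Choose an edge $e=\{a,b\}$ with $|z(e)|=1$. In the copy of $K_4$ containing $e$, let $S_a$, $S_b$, and $S$ be the cuts with shores $\{a\}$, $\{b\}$, and $\{a,b\}$. Their weights are $3$, $3$, and $4$. So \eqref{eq:slack} would give $z(S_a)=z(S_b)=0$ and $|z(S)|\le1$. But then $z(S)=z(S_a)+z(S_b)-2z(e)=\pm2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Suppose that the algorithm makes fewer than $\cd(G)$ queries on $G$. Then some tight $X$ has $\chi(X)$ outside the span of the queries restricted to $E$. So there is a $z\in\R^E$ orthogonal to all the queries with $z(\Delta(X))\ne0$. A small positive multiple of $z$ contradicts Lemma~\ref{lem:adv}. With Theorem~\ref{thm:lower}, this gives the bound $2n-3$.

Now let $n=3k+1$, and suppose that the algorithm makes fewer than $2n-2=|E|$ queries on $H_k$. Then some $z\in\R^E$ with $\|z\|_\infty=1$ is orthogonal to all of them. It satisfies \eqref{eq:slack} by Lemma~\ref{lem:adv}, contradicting Lemma~\ref{lem:K4}.
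\end{proof}

\begin{remark}\normalfont
Lemma~\ref{lem:K4} also recovers the result of \cite{LLSZ21} that $H_k$ has $\ell_1$-approximate cut dimension $2n-2$. Identify each cut $S$ with its characteristic vector in $\R^{\binom n2}$. This dimension is the least rank of a family of vectors $\tilde S\le S$, one for each cut, such that $\sum_e w(e)|S(e)-\tilde S(e)|\le w(S)-\lambda$. Taking $\tilde S=S$ shows that it is at most $|E|=2n-2$. If it were smaller, some $z\in\R^E$ with $\|z\|_\infty=1$ would be orthogonal to every $\tilde S$. Then $|z(S)|=|\langle S-\tilde S,z\rangle|\le w(S)-\lambda$ for every cut $S$, contradicting Lemma~\ref{lem:K4}.
\end{remark}

\end{document}
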